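\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption}{A Priori Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A Short Justification of the Modulation Approximation to 3D Deep Water Waves}
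\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Totz showed that slowly modulated wave packets of amplitude $\e$ on a three dimensional fluid of infinite depth follow the hyperbolic cubic nonlinear Schr\"odinger equation for times of order $\e^{-2}$. We give a short proof of this theorem, based on two pointwise bounds for the Taylor series of the Dirichlet--Neumann operator. Bounded frequencies of the remainder are controlled by an ordinary normal form. High frequencies are controlled by one energy identity, whose cubic terms are all removed by the same four relations. The error is $O(\e^2)$ on any interval where the modulation exists, and the modulation need not lie in a weighted space.
\end{abstract}

\maketitle

\section{Introduction}

We study an ideal fluid of unit density and infinite depth which lies below a moving surface $\Sigma(t)\subset\R^3$ and is subject to gravity but not to surface tension. Far away, the surface is horizontal and the fluid is at rest. The velocity and the pressure satisfy
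\[
\mathbf v_t+\mathbf v\cdot\nabla\mathbf v=-e_3-\nabla\mathbf p,\qquad \dv\mathbf v=0,\qquad \curl\mathbf v=0,
\]
the pressure vanishes on $\Sigma(t)$, and $\Sigma(t)$ moves with the fluid. For a Lagrangian parametrization $\Xi(\alpha,t)$, $\alpha\in\R^2$, of the surface, Wu \cite{Wu99} reduced these equations to
\begin{equation}\label{WW}
\Xi_{tt}+e_3=\mathfrak a\,\mathbf n,\qquad \Xi_t=\mathfrak H\,\Xi_t,\qquad\text{where }\mathbf n=\partial_1\Xi\times\partial_2\Xi .
\end{equation}
Here $\mathfrak a\mathbf n=-\nabla\mathbf p$, and $\mathfrak H$ is the Hilbert transform of the surface. The second equation says that $\Xi_t$ is the trace of a decaying field with no divergence and no curl.

Write $y=(y',y_3)$ for vectors in $\R^3$, and let $P(\alpha)=(\alpha,0)$. Fix $k>0$ and put
\[
\omega=\sqrt k,\qquad \phi=k\alpha_1+\omega t,\qquad X=\e\bigl(\alpha_1+t/(2\omega)\bigr),\qquad Y=\e\alpha_2,\qquad T=\e^2t .
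\]
A wave packet is a surface of the form $P+\e(\Re(Ae^{i\phi}),0,\Im(Ae^{i\phi}))+o(\e)$ with $A=A(X,Y,T)$. A formal calculation going back to Zakharov \cite{Za} predicts that $A$ solves the hyperbolic cubic nonlinear Schr\"odinger equation (HNLS)
\begin{equation}\label{HNLS}
2iA_T+\tfrac14\omega^{-3}A_{XX}-\tfrac12\omega^{-3}A_{YY}+\omega^5|A|^2A=0 .
\end{equation}
Craig, Schanz and Sulem \cite{CSS} estimated the residual of such expansions. A justification must also show that true solutions exist and stay near the packet for times of order $\e^{-2}$. The difficulty is that the problem is quasilinear, its nonlinearity is quadratic, and the packet is not small in $L^2$.

For a two dimensional fluid this was done by Totz and Wu \cite{TW}, and in finite depth by D\"ull, Schneider and Wayne \cite{DSW}. Ifrim and Tataru \cite{IT} gave a much shorter proof in deep water, using holomorphic coordinates, which have no counterpart in 3D. In 3D the only proof we know is that of Totz \cite{To}. The long time results of \cite{GMS,Wu11,Zh,IPT} assume smallness in norms in which the packet does not tend to zero with $\e$.

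Totz works in the coordinates of Wu \cite{Wu11}. With $\mathfrak K$ the scalar part of $\mathfrak H$, they are given by
\begin{equation}\label{kappa}
\kappa=\Xi'-W,\qquad W(\alpha)=(\mathfrak H-\mathfrak K)\,\Xi_3e_3=-\frac1{2\pi}\int_{\R^2}\frac{\mathbf n'(\bar\alpha)}{|\Xi(\alpha)-\Xi(\bar\alpha)|}\,d\bar\alpha ;
\end{equation}
see \cite[(1.28), (1.30)]{Wu11}. One sets $\zeta=\Xi\circ\kappa^{-1}$, $b=\kappa_t\circ\kappa^{-1}$ and $D_t=\partial_t+b\cdot\nabla$. If $\Xi$ solves \eqref{WW} and $\kappa$ is a diffeomorphism, then $\zeta$ solves the \emph{transformed system}, which consists of \cite[(1.35)]{Wu11} and the second equation of \eqref{WW} composed with $\kappa^{-1}$. We will need nothing else about that system. Totz expands the Clifford Hilbert transform to third order, derives equations for the remainder and its time derivative, and treats their quadratic terms by several different normal forms and energy corrections.

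We work instead on the graph of the surface, and rely on three observations.
\begin{itemize}
\item[(i)] Two pointwise bounds on the symbols of the Dirichlet--Neumann series (Proposition \ref{DN}) reduce the estimates of all nonlocal terms to Young's inequality. They also control $W$, so Wu's coordinates can be introduced at the very end.
\item[(ii)] The approximate solution can be given a bounded spectrum. At bounded frequencies a loss of derivatives is harmless. At high frequencies the remainder is the solution itself, so no equation for a difference is needed.
\item[(iii)] The cubic terms of the energy identity do not have to be treated one at a time. Four elementary relations show that every term of their type is a time derivative, up to acceptable errors (Lemma \ref{avg}).
\end{itemize}
No Clifford analysis, singular integral theory or paradifferential calculus enters the estimates. From Wu we take the formulation above and the local existence theorem that is also used in \cite{To}. Otherwise we use only textbook facts, such as the product, commutator and composition estimates in Sobolev spaces.

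Many of the tools are borrowed. Normal forms for PDE are due to Shatah \cite{Sh}, and the null structure that makes them work here was exploited in \cite{GMS}. Correcting the energy instead of the unknown is the method of \cite{HITW}. The closest predecessor of our high frequency bound is Zheng's quartic energy estimate \cite{Zh}, which is proved by paralinearization. The good unknown is Alinhac's \cite{Al}, in the form used by Lannes \cite{La}. Cutting off the packet in frequency and measuring its Fourier transform in $L^1$ is customary in the work of Schneider and his collaborators; see \cite{DSW}. As in \cite{IT}, we first construct one exact solution near the packet and then compare other solutions with it.

To state the result, let $H^m(\delta)=\{f:\langle x\rangle^\delta f\in H^m\}$, let $\cX^\sigma=\dot H^{1/2}\cap\dot H^\sigma$ with norm $\||D|^{1/2}f\|_{H^{\sigma-1/2}}$, and put
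\[
\tri{f}_m=\sup_{0\le t\le\sT\e^{-2}}\bigl(\|f\|_{\cX^m}+\|f_t\|_{H^m}+\|f_{tt}\|_{H^m}\bigr).
\]
Initial data with $(\Xi-P,\Xi_t,\Xi_{tt})\in\cX^{s+1}\times H^{s+1/2}\times H^s$ are \emph{compatible} if they satisfy \eqref{WW} with the pressure determined by $\Xi$ and $\Xi_t$. As in \cite[\S2.2]{To}, the particles in the next theorem are labeled so that $\kappa$ is the identity at $t=0$.

\begin{theorem}\label{main}
Let $k>0$, let $s\ge9$ be an integer, and let $A_0\in H^{s+13}$. For some $\sT>0$ depending on $k$, $s$ and $\|A_0\|_{H^{s+13}}$, equation \eqref{HNLS} has a solution $A\in C([0,\sT],H^{s+13})$ with $A(0)=A_0$. If $A_0\in H^3(\delta)$ with $0<\delta\le s+10$, then $A\in C([0,\sT],H^3(\delta))$.

Let $[0,\sT]$ be any interval on which the $H^{s+13}$ solution exists, and let $M>0$. There are $\e_0,C>0$, depending only on $k,s,\sT,M$ and $\|A\|_{C([0,\sT],H^{s+13})}$, such that the following hold for $0<\e<\e_0$.
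\begin{itemize}
\item[(a)] There is $\tilde\zeta\in P+C([0,\sT\e^{-2}],H^{s+9})$ which solves the transformed system with zero residual and satisfies $\tri{\tilde\zeta-\zeta^\e}_{s+2}\le C\e^2$, where
\begin{equation}\label{explicit}
\zeta^\e=P+\e\,(\Re Z_\e,\,0,\,\Im Z_\e)+\e^2\bigl(0,\ k^{-1}\Im(A_Ye^{i\phi}),\ \tfrac k2|A|^2\bigr),\qquad Z_\e=(A+\e A_1)e^{i\phi}.
\end{equation}
The corrector $A_1(X,Y,T)$ solves a linear Schr\"odinger equation with $A_1(0)=0$.
\item[(b)] There are compatible data, constructed from $A_0$, which satisfy
\begin{equation}\label{data}
\|\zeta-\tilde\zeta\|_{\cX^{s+1}}+\|\mathfrak d(\zeta-\tilde\zeta)\|_{H^{s+1/2}}+\|\mathfrak d^2(\zeta-\tilde\zeta)\|_{H^s}\le M\e^2\qquad\text{at }t=0
\end{equation}
with vanishing left side, both for $\mathfrak d=\partial_t$ and for $\mathfrak d=D_t$.
\item[(c)] For all compatible data satisfying \eqref{data} with either choice of $\mathfrak d$, the system \eqref{WW} has a solution with $(\Xi-P,\Xi_t,\Xi_{tt})\in C([0,\sT\e^{-2}],\cX^{s+1}\times H^{s+1/2}\times H^s)$, and on this interval
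\begin{equation}\label{error}
\|\zeta-\tilde\zeta\|_{\cX^{s+1}}+\|\Xi_t-(\tilde\zeta\circ\kappa)_t\|_{H^{s+1/2}}+\|\Xi_{tt}-(\tilde\zeta\circ\kappa)_{tt}\|_{H^s}\le C\e^2 .
\end{equation}
The same holds with $\zeta^\e$ in place of $\tilde\zeta$ in \eqref{data} and \eqref{error}.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{To} has a residual $O(\e^4)$ in (a), the bound $C\e^{5/2}$ in (b), and the bound $C\e^{2-\iota}$, $\iota>0$, in (c). It assumes $A_0\in H^3(\delta)$ for some $\delta>0$, whereas (a)--(c) above need no weight. Persistence of the weight is proved there for $\delta\le1$; for $\delta>s+10$ it fails already for the linear flow. The hypothesis \eqref{data} is written there with $\partial_t$ and used with $D_t$, so we allow both. As in the proof given there, $s$ is an integer and the constants involve the norm of $A$ on $[0,\sT]$. For the time $\sT$ furnished by the local theory, this norm is at most $2\|A_0\|_{H^{s+13}}$.
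\end{remark}

The argument also gives the Eulerian form of the result. If $\Sigma(t)$ is the graph of $h(x,t)$, let $v(x,t)$ be the velocity at the point $(x,h(x,t))$. Let $\tilde h,\tilde v$ belong to the solution in (a).

\begin{theorem}\label{euler}
In the setting of Theorem \ref{main}, consider compatible data parametrized as a graph. If $\|h-\tilde h\|_{\cX^{s+1}}+\|v-\tilde v\|_{H^{s+1/2}}\le M\e^2$ at $t=0$, then the solution exists and remains a graph on $[0,\sT\e^{-2}]$, and the same quantity is at most $C\e^2$ there.
\end{theorem}

Section 2 contains the equations and the bounds on the Dirichlet--Neumann operator. The approximate solution is built in Section 3, and the remainder is estimated in Section 4. In Section 5 we prove long time existence and pass to Wu's coordinates.

\section{The Governing Equations}

The symmetry $\Xi\mapsto k^{-1}\Xi(k\alpha,\sqrt k\,t)$ allows us to assume $k=\omega=1$ from now on.

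\subsection{Notation and Multilinear Preliminaries}

We write $f=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$, $D=-i\nabla$, $\Lambda=|D|^{1/2}$ and $R=|D|^{-1}\nabla$. Sharp frequency truncations are denoted by $f_{\le K}$ and $f_{>K}$. Let
\[
\|f\|_{\cA^m}=\int\langle\xi\rangle^m|\hat f(\xi)|\,d\xi,\qquad \cY^\sigma=H^\sigma+\cA^\sigma .
\]
By the Cauchy--Schwarz inequality, $\cX^\sigma\subset\cA^m\subset W^{m,\infty}$ for $\sigma>m+1$. A packet $\e^jU(\e x)e^{in\phi}$ with $U\in H^{m+2}$ is $O(\e^j)$ in $\cA^m$ and $O(\e^{j-1})$ in $H^m$.

The $n$-linear multiplier with symbol $\mathfrak m$ is
\[
\cM(f_1,\dots,f_n)=\int e^{ix\cdot(\xi_1+\dots+\xi_n)}\,\mathfrak m(\xi_1,\dots,\xi_n)\prod_j\hat f_j(\xi_j)\,d\xi_j .
\]
We denote the largest and second largest of the frequencies $\xi_j$ by $\xi_{\max}$ and $\xi_{\rm sec}$.

\begin{lemma}\label{multi}
If $|\mathfrak m|\le1$, then for $m\ge0$ and $\sigma\in\R$,
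\[
\|\cM(f_1,\dots,f_n)\|_{\cA^m}\le C^n\prod_j\|f_j\|_{\cA^m},\qquad
\|\cM(f_1,\dots,f_n)\|_{H^\sigma}\le C^n\|f_1\|_{H^\sigma}\prod_{j>1}\|f_j\|_{\cA^{|\sigma|}} .
\]
If $|\mathfrak m|\le\langle\xi_{\rm sec}\rangle$ and $\sigma>2$, then $\|\cM(f_1,\dots,f_n)\|_{H^\sigma}\le C^n\|f_1\|_{H^\sigma}\prod_{j>1}\|f_j\|_{\cY^\sigma}$.
\end{lemma}

\begin{proof}
The first two bounds follow from Peetre's and Young's inequalities. For the third, split each $f_j$, $j>1$, into its two parts and use $\langle\sum\xi_j\rangle\le n\langle\xi_{\max}\rangle$. If the largest frequency falls on a factor in $H^\sigma$, place all other factors in $\cA^1$. If it falls on a factor in $\cA^\sigma$, place $f_1$ in $H^1$ and the rest in $\cA^1$.
\end{proof}

Call a series $\mathcal F(f)=\sum_{n\ge n_0}\cM_n(f,\dots,f)$, with $n_0\ge1$ and $f$ vector valued, \emph{tame} if its symbols are bounded by $C^n$, and \emph{weakly tame} if they are bounded by $C^n\langle\xi_{\rm sec}\rangle$. Products, compositions and Neumann series of tame maps are tame. In either case, if $f$ and $g$ are $O(\e)$ in $\cY^\sigma$ and $\sigma>2$, then
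\begin{equation}\label{lip}
\|\mathcal F(f)-\mathcal F(g)\|_{H^\sigma}\lesssim\e^{n_0-1}\|f-g\|_{H^\sigma}.
\end{equation}

\subsection{The Dirichlet--Neumann Operator}

Let $\Xi=P+\lambda$ with $\|\lambda\|_{\cA^1}$ small, and let $\nabla f\in\cA^0$. The \emph{harmonic extension} of $f$ is the harmonic function $\varphi$ below the surface with $\varphi\circ\Xi=f$, whose gradient is bounded and tends to zero uniformly as the height $z$ tends to $-\infty$. It is unique: the difference of two extensions is uniformly $o(|z|)$, so it vanishes by the maximum principle in slabs. We set $G_\Xi f=\mathbf n\cdot(\nabla\varphi\circ\Xi)$. Like Nicholls and Reitich \cite{NR}, we expand this operator after flattening the domain.

\begin{proposition}\label{DN}
We have $G_\Xi f=|D|f+\sum_{n\ge1}G_n(\lambda,\dots,\lambda)f$, where $G_n$ is a multiplier with symbol $g_n(\xi_1,\dots,\xi_n;\xi_0)$ and $\xi_0$ is the frequency of $f$. With $\xi=\xi_0+\dots+\xi_n$, and for all $\theta\in\R^2$,
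\begin{align}
|g_n|&\le C^n\min(|\xi_0|,|\xi|)\,|\xi_1|\cdots|\xi_n|,\label{g1}\\
|g_n(\,\cdot\,;\xi_0+\theta)-g_n(\,\cdot\,;\xi_0)|&\le C^n\bigl(|\theta|+|\xi_1|+\dots+|\xi_n|\bigr)\,|\xi_1|\cdots|\xi_n| .\label{g2}
\end{align}
\end{proposition}

\begin{proof}
Put $F(\alpha,z)=\varphi(\Xi(\alpha)+ze_3)$ for $z\le0$. With three dimensional gradients, the problem becomes
\[
\dv((I+Q)\nabla F)=0,\qquad F|_{z=0}=f,\qquad G_\Xi f=e_3\cdot(I+Q)\nabla F|_{z=0},
\]
where the matrix $Q$ is an analytic function of $\nabla\lambda(\alpha)$ that vanishes at the origin. Let $\Pi=\nabla\Delta^{-1}\dv$, with the Dirichlet condition at $z=0$. The Green's function of $\partial_z^2-|\xi|^2$ is $(e^{|\xi|(z+\bar z)}-e^{-|\xi||z-\bar z|})/(2|\xi|)$. Hence at horizontal frequency $\xi$ the operator $\Pi(\xi)$ is $e_3\otimes e_3$ plus an integral operator in $z$, whose kernel $\pi$ satisfies
\[
|\pi|+|\xi||\nabla_\xi\pi|\le C|\xi|e^{-|\xi||z-\bar z|/2}.
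\]
So $\Pi(\xi)$ and $|\xi|\nabla_\xi\Pi(\xi)$ are uniformly bounded on $C_0(-\infty,0]$ and on $L^1(-\infty,0)$. The series $\nabla F=\sum_l(-\Pi Q)^l\nabla e^{z|D|}f$ therefore converges on the Fourier side in $L^1_\xi C_0$, and it yields the harmonic extension. With $E_\xi(z)=(i\xi,|\xi|)e^{|\xi|z}$, the same Green's function gives
\[
\widehat{G_\Xi f}(\xi)=|\xi|\hat f(\xi)+\int_{-\infty}^0\overline{E_\xi}\cdot\widehat{Q\nabla F}(\xi,z)\,dz .
\]
Expanding $Q$ in powers of $\nabla\lambda$, we find that $g_n$ is a sum of at most $2^n$ terms
\[
\pm\int_{-\infty}^0\overline{E_\xi}\cdot Q_l\Pi(\xi^{l-1})Q_{l-1}\cdots\Pi(\xi^1)Q_1E_{\xi_0}\,dz .
\]
Here the $\xi^j$ are partial sums $\xi_0+\dots+\xi_i$. The matrices $Q_j$ do not depend on $z$ or $\xi_0$, and the product of their norms is at most $C^n|\xi_1|\cdots|\xi_n|$. Since $\|E_\xi\|_{L^1}\lesssim1$ and $\|E_\xi\|_{L^\infty}\lesssim|\xi|$, this proves \eqref{g1}.

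If $|\xi_0|\le2(|\theta|+|\xi_1|+\dots+|\xi_n|)$, then \eqref{g2} follows from \eqref{g1}. Otherwise all the partial sums are comparable to $|\xi_0|$ along the segment from $\xi_0$ to $\xi_0+\theta$. Differentiating any one factor in $\xi_0$ then multiplies its bound by $C/|\xi_0|$, and the mean value theorem gives \eqref{g2}.
\end{proof}

For the graph $\lambda=he_3$ we write $G(h)$ or $G$. This operator is symmetric by Green's formula. Let $\cS$ be the class of symbols $q(\xi)$ such that, for some $C$, we have $|q|\le C$ everywhere and $|\nabla q|\le C/|\xi|$ for $|\xi|\ge C$. Such symbols satisfy
\begin{equation}\label{q}
|q(\xi+\theta)-q(\xi)|\lesssim\langle\theta\rangle/\langle\xi\rangle .
\end{equation}

\begin{lemma}\label{comm}
Let $\|h\|_{\cA^4}\lesssim\e$, $G'=G(h)-|D|$, $q\in\cS$ and $|\sigma|\le1$. Then
\begin{gather*}
\|G'\|_{H^{\sigma+1}\to H^\sigma}+\|[\nabla,G']\|_{H^{\sigma+1}\to H^\sigma}+\|[q(D),G']\|_{H^\sigma\to H^\sigma}\lesssim\e,\\
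\|[G',f]\|_{H^\sigma\to H^\sigma}\lesssim\e\|f\|_{\cA^2},\qquad \|[q(D),f]\|_{H^{\sigma-1}\to H^\sigma}\lesssim\|f\|_{\cA^2}.
\end{gather*}
One may take $f=e^{i\theta\cdot x}$, with $\langle\theta\rangle^2$ in place of $\|f\|_{\cA^2}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{multi}. The symbol of a commutator with $q(D)$ contains a difference of the form \eqref{q}, and the symbol of $[G_n,f]$ is the difference in \eqref{g2}.
\end{proof}

\subsection{Euler's Equation on a Graph}

Let $\varphi$ be the velocity potential, $\psi$ its trace on the graph of $h$, and $v=(V,B)$ the trace of $\nabla\varphi$. Then
\begin{equation}\label{VB}
\nabla\psi=V+B\nabla h,\qquad G(h)\psi=B-V\cdot\nabla h .
\end{equation}
Thus $v$ is a tame function of $(\nabla h,\nabla\psi)$ with linear part $(\nabla\psi,|D|\psi)$. In these coordinates the derivative along particle paths is $D_t=\partial_t+V\cdot\nabla$. The system \eqref{WW} takes the familiar form \cite{Za,CS}
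\begin{equation}\label{Z}
D_th=B,\qquad D_t\psi=\tfrac12|v|^2-h,
\end{equation}
where the first equation is the same as $h_t=G(h)\psi$. The acceleration is $D_tv=a(-\nabla h,1)-e_3$, with $a=1+D_tB$.

We recall three known identities, with their derivations. For the surfaces below, the series in Proposition \ref{DN} converges with weights and may be differentiated, so derivatives of $\varphi$ are again harmonic extensions. Since $\varphi_{zz}-\nabla h\cdot\nabla_x\varphi_z=-\dv V$ on the surface,
\begin{equation}\label{divV}
G(h)B=-\dv V .
\end{equation}
If $h$ is varied by $\dot h$ with $\psi$ fixed, then $\varphi$ varies by the harmonic extension of $-B\dot h$. Differentiating $G(h)\psi=(\varphi_z-\nabla h\cdot\nabla_x\varphi)|_{z=h}$ gives Lannes' formula \cite{La}
\begin{equation}\label{shape}
dG(h)[\dot h]\psi=-G(h)(B\dot h)-\dv(V\dot h).
\end{equation}
By density it holds in $H^{-1}$ for $\dot h\in L^2$. Finally, $\mathbf p=-\varphi_t-\frac12|\nabla\varphi|^2-z$, and $\varphi_t$ is the extension of $-h-\frac12|v|^2$. The normal derivative of $\mathbf p$ gives (compare \cite{AD})
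\begin{equation}\label{a}
(1+|\nabla h|^2)\,a=1-Gh+v\cdot Gv-\tfrac12G|v|^2 .
\end{equation}

\begin{lemma}\label{acc}
The acceleration $D_tv$ is a weakly tame function of $(\nabla h,v)$.
\end{lemma}

\begin{proof}
Let $\xi_0,\bar\xi_0$ be the frequencies of the two factors $v$, and put $g_0(\xi_0)=|\xi_0|$. The last two terms of \eqref{a} have the symbols $\frac12(g_n(\cdot;\xi_0)+g_n(\cdot;\bar\xi_0)-g_n(\cdot;\xi_0+\bar\xi_0))$. These are at most $C^n|\xi_{\rm sec}||\xi_1|\cdots|\xi_n|$. This follows from \eqref{g1} and \eqref{g2} if $\xi_0$ or $\bar\xi_0$ is the largest frequency, and from \eqref{g1} alone otherwise.
\end{proof}

\subsection{Wu's Change of Variables}

The quantity $W$ in \eqref{kappa} is a function on the surface and does not depend on the parametrization. We write $W(\lambda)$ when $\Xi=P+\lambda$.

\begin{lemma}\label{W}
Let $\sigma>2$, and let $\lambda\in\cX^\sigma$ be small in $\cA^1$. Then $W(\lambda)=R\lambda_3+\sum_{n\ge2}W_n(\lambda,\dots,\lambda)$, where
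\begin{equation}\label{Wn}
\|W_n(\lambda^1,\dots,\lambda^n)\|_{H^\sigma}\le C^n\sum_j\|\nabla\lambda^j\|_{H^{\sigma-1}}\prod_{i\ne j}\|\lambda^i\|_{\cA^1}.
\end{equation}
In particular $\lambda\mapsto W(\lambda)-R\lambda_3$ is smooth from $\cX^\sigma$ to $H^\sigma$, with bounded derivatives on bounded sets of such $\lambda$. For a graph, $W_2(he_3,he_3)=0$.
\end{lemma}

\begin{proof}
Let first $\lambda\in C_c^\infty$. Then $W$ is the trace of a single layer potential, and $W\in H^\infty$ because $\int\mathbf n'=0$. If $\Xi^\dagger$ is the reflection of $\Xi$ in the horizontal plane, the jump relation for the normal derivative reads $(G_\Xi+G_{\Xi^\dagger})W=-2\mathbf n'$. Write $G_\Xi+G_{\Xi^\dagger}=2|D|(I+J)$. Then
\[
W=(I+J)^{-1}|D|^{-1}\bigl(\nabla\lambda_3-(\partial_1\lambda\times\partial_2\lambda)'\bigr).
\]
By \eqref{g1}, the symbols of $J$ are at most $C^n\min(1,|\xi_0|/|\xi|)|\xi_1|\cdots|\xi_n|$, and in powers of $J$ the quotients telescope. The symbol of the cross product is $O(|\xi_1\wedge\xi_2|)$, and $|\xi_1\wedge\xi_2|\le|\xi_1|\min(|\xi_2|,|\xi_1+\xi_2|)$. So the symbol of $W_n$ is at most
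\[
C^n\min\Bigl(|\xi|^{-1},\sum_j|\xi_j|^{-1}\Bigr)|\xi_1|\cdots|\xi_n|,\qquad \xi=\xi_1+\dots+\xi_n .
\]
To get \eqref{Wn}, use the first entry of the minimum for $|\xi|\ge1$. For $|\xi|\le1$ use the second, and place a differentiated factor in $L^2$. For a graph the horizontal part of the cross product vanishes and $J$ is even in $h$, so $W_2=0$. The general case follows by density, since at each point the principal value integral $(\mathfrak H-\mathfrak K)\lambda_3e_3$ depends continuously on $\lambda\in\cX^\sigma\subset L^4\cap C^{1,0+}$.
\end{proof}

\section{The Calculation of the Approximate Solution}

\subsection{The Modulation Equation}

The linear flow of \eqref{HNLS} is unitary on the algebra $H^{s+13}$, so Duhamel's formula and a contraction give the local solution. The linear flow also acts continuously on $H^\delta\cap H^0(\delta)$. For integer $\delta$ this holds because it conjugates $X$ and $Y$ into linear combinations of $X,Y,\partial_X,\partial_Y$, and the general case follows by interpolation. Hence it acts on $H^{s+13}\cap H^3(\delta)$ when $\delta\le s+10$. Multiplication by $|A|^2$ is bounded on that space, so the weight persists as long as $A$ exists. This proves the first paragraph of Theorem \ref{main}.

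\subsection{The Multiscale Expansion}

Write \eqref{Z} as
\begin{equation}\label{ZN}
h_t-|D|\psi=N^h,\qquad \psi_t+h=N^\psi .
\end{equation}
The right sides are tame functions of $(\nabla h,\nabla\psi)$ that begin with degree two. Taking $\dot h=h$ in \eqref{shape} gives a recursion for the $G_n$, as in \cite{CS}. It shows inductively that
\begin{itemize}
\item each homogeneous term of $N^h$ and $N^\psi$ is built from products, $\nabla$ and $|D|$;
\item $\psi$ occurs only through $\nabla\psi$ and $|D|\psi$;
\item each term of $N^h$ begins with $|D|$ or $\dv$.
\end{itemize}
Up to quartic terms,
\begin{equation}\label{cubicN}
\begin{aligned}
N^h&=-|D|(h|D|\psi)-\dv(h\nabla\psi)+|D|\bigl(h|D|(h|D|\psi)\bigr)+\tfrac12\Delta(h^2|D|\psi)+\tfrac12|D|(h^2\Delta\psi),\\
N^\psi&=\tfrac12(|D|\psi)^2-\tfrac12|\nabla\psi|^2-(|D|\psi)\bigl(|D|(h|D|\psi)+h\Delta\psi\bigr).
\end{aligned}
\end{equation}
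In this section $\phi,X,Y$ are formed with $x$ in place of $\alpha$.

\begin{proposition}\label{app}
There is a real valued pair
\begin{equation}\label{ansatz}
(h^\e,\psi^\e)=\sum_{j=1}^4\sum_{|n|\le j}\e^j\,(h_{jn},\psi_{jn})_{\le1/(2\e)}(X,Y,T)\,e^{in\phi},
\end{equation}
with profiles in $C^2([0,\sT],H^{s+4})$ that do not depend on $\e$, whose residual in \eqref{ZN} is $O(\e^4)$ in every $H^m$, and so is the time derivative of the residual. Before truncation, the leading term of $\psi^\e$ is $\e\Re(Ae^{i\phi})$, and the terms of $h^\e$ with $j\le2$ are
\begin{equation}\label{h2}
\e\,\Im\bigl((A+\e A_1)e^{i\phi}\bigr)-\tfrac12\e^2\,\Re(A^2e^{2i\phi}).
\end{equation}
Here $A_1\in C^2([0,\sT],H^{s+6})$ solves a linear Schr\"odinger equation with $A_1(0)=0$.
\end{proposition}

\begin{proof}
We first omit the truncation. Let $D_*=-i(\partial_X,\partial_Y)$. On the profile of the $n$th harmonic, $\partial_t$ acts as $in+\frac\e2\partial_X+\e^2\partial_T$ and $|D|$ acts as $|ne_1+\e D_*|$. For $n=0$ the latter is $\e|D_*|$. For $n\ne0$ we use its Taylor expansion, in which the remainder of order $l\ge1$ has a symbol bounded by that of $C\e^l|D_*|^l$. We now make the coefficient of $\e^je^{in\phi}$ in \eqref{ZN} vanish for $j\le4$. Its nonlinear part $(N^h_{jn},N^\psi_{jn})$ involves only profiles with first index less than $j$.

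\emph{The harmonics $|n|\ge2$.} The profiles $(h_{jn},\psi_{jn})$ are multiplied by a constant matrix with determinant $|n|-n^2\ne0$, so they are determined.

\emph{The harmonic $n=0$.} The second equation determines $h_{j0}$. The first reads
\[
|D_*|\psi_{j-1,0}=\tfrac12\partial_Xh_{j-1,0}+\partial_Th_{j-2,0}-N^h_{j0},
\]
and $\psi_{j-1,0}$ does not enter the nonlinear terms before order $j+1$. From \eqref{cubicN} we find $h_{10}=\psi_{10}=h_{20}=0$. So for $j\le4$ every term on the right begins with $|D_*|$, $\partial_X$ or $\partial_Y$, and $\psi_{j-1,0}$ is obtained by Riesz transforms. We set $\psi_{40}=0$.

\emph{The harmonic $n=1$.} Take $h_{11}=A/(2i)$, $h_{21}=A_1/(2i)$ and $h_{31}=h_{41}=0$. The first equation determines $\psi_{j1}$. The second is then equivalent to
\begin{equation}\label{first}
(\partial_t^2+|D|)h=\partial_tN^h+|D|N^\psi .
\end{equation}
On this harmonic the operator on the left is $\e^2(2i\partial_T+\frac14\partial_X^2-\frac12\partial_Y^2)+O(\e^3)$. To analyze the right side we count weights, as in \cite[\S3.3]{To}. Give weight $1$ to $A$ and to each slow space derivative, weight $2$ to $A_1$ and $\partial_T$, and weight $0$ to Riesz transforms. Every term of order $\e^j$ has weight $j$, and a nonlinear term in the first harmonic has an odd number of factors.

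At order $\e^3$ the right side of \eqref{first} therefore contains no derivatives, and we may compute it with $A$ constant. Write $\e\Im(Ae^{i\phi})=c\cos\vartheta$. The terms of order at most two are
\[
h=c\cos\vartheta+\tfrac12c^2\cos2\vartheta,\qquad \psi=-c\sin\vartheta-\tfrac12c^2\sin2\vartheta,
\]
which gives \eqref{h2}. By \eqref{cubicN}, the first harmonics of $N^h$ and $N^\psi$ at third order are $-\frac34c^3\sin\vartheta$ and $-\frac14c^3\cos\vartheta$. So the right side of \eqref{first} is $-c^3\cos\vartheta$, and the condition at this order is \eqref{HNLS}.

At order $\e^4$, a nonlinear term containing $A_1$ or $\bar A_1$ has two further factors $A$ or $\bar A$ and no derivatives. The other terms contain at most three derivatives of $A$. The condition is thus a Schr\"odinger equation for $A_1$, with a bounded real linear perturbation and a source in $C([0,\sT],H^{s+10})$. It has a solution in that space with $A_1(0)=0$.

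By the weight count all profiles lie in $C([0,\sT],H^{s+8})$, and each $\partial_T$ costs two derivatives. The part of the residual of degree at most four is a sum of harmonics whose profiles are $O(\e^5)$ in $L^2$, since at most eight derivatives of the profiles are involved. So it is $O(\e^4)$ in $L^2_x$. The truncation changes the profiles by $O(\e^4)$ in $C^2([0,\sT],H^s)$, which preserves this bound. After truncation that part of the residual has bounded spectrum, so the bound holds in every $H^m$. The terms of degree five and higher are $O(\e^4)$ in $H^m$ by Lemma \ref{multi}. The same estimates apply after one differentiation in time.
\end{proof}

Let $v^\e$ be the velocity that \eqref{VB} associates with $(h^\e,\psi^\e)$. The spectrum of $(h^\e,\psi^\e)$ lies in $|\xi|\le5$. Hence only terms of degree at least three contribute to $v^\e_{>10}$, which is therefore $O(\e^2)$ in every $H^m$. Put
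\[
\cP=\partial_t-i\Lambda,\qquad u^\e=h^\e-i\Lambda\psi^\e,\qquad u_1=-i\e A_{\le1/(2\e)}e^{i\phi}.
\]
The spectrum of $u_1$ lies in $\frac12\le|\xi|\le\frac32$. Expanding $|\xi|^{1/2}$ to first order at $e_1$ gives, for every $m$,
\begin{equation}\label{u1}
\|u^\e-u_1\|_{\cA^m}+\|\cP u_1\|_{H^m}\lesssim\e^2 .
\end{equation}

\section{The Remainder and Its Estimates}

The bounds just proved hold for every $m$, so in this section $s$ may be any integer with $s\ge9$. For a solution of \eqref{Z} define
\[
\mu(t)=\e^2+\|h-h^\e\|_{\cX^{s+1}}+\|v-v^\e\|_{H^{s+1/2}} .
\]

\begin{assumption}
We are given $L\ge1$, $\e\le1/L$, $t_0\le\sT\e^{-2}$, and a solution with $(h,v)\in C([0,t_0],\cX^{s+1}\times H^{s+1/2})$ and $\mu\le L\e^2$ on $[0,t_0]$.
\end{assumption}

Implicit constants do not depend on $L$. The goal of the section is the following bound.

\begin{proposition}\label{apriori}
There is $C_*\ge1$, independent of $L$, such that $\mu(t)\le C_*\mu(0)$ on $[0,t_0]$ whenever $\e$ is small enough in terms of $L$.
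\end{proposition}

By \eqref{VB}, $\|\nabla(\psi-\psi^\e)\|_{H^s}\lesssim\mu\le\e$. Hence $\nabla h$, $\nabla\psi$ and $v$ are $O(1)$ in $H^s$ and $O(\e)$ in $\cY^s\subset\cA^7$. Also $h=O(\e)$ in $\cA^7$, and
\begin{equation}\label{high}
\|(\nabla h,\nabla\psi)_{>10}\|_{H^s}+\|v_{>10}\|_{H^{s+1/2}}\lesssim\mu .
\end{equation}
By \eqref{ZN}, each time derivative of a tame function of $(\nabla h,\nabla\psi)$ costs one space derivative. So, up to errors $O(\e^2)$ in $\cA^5$,
\begin{equation}\label{lin}
v=(\nabla\psi,|D|\psi),\qquad h_t=|D|\psi,\qquad a-1=-|D|h,\qquad a_t=\Delta\psi .
\end{equation}

\subsection{Bounded Frequencies}

Let $u=h-i\Lambda\psi$ and $r=u-u^\e$, so that $\|r\|_{\cA^7}\lesssim\|r\|_{\cX^{s+1/2}}\lesssim\mu$. We have $\cP u=N^h-i\Lambda N^\psi$. Write the quadratic part of the right side as $N_2(u,u)$, with $N_2$ symmetric and real bilinear. By \eqref{lip}, Proposition \ref{app} and \eqref{u1},
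\begin{equation}\label{req}
\cP r=N_2(2u_1+r,r)+O(\e^2\mu)=O(\e\mu)\qquad\text{in }H^3 .
\end{equation}

\begin{lemma}\label{low}
We have $\|\Lambda r_{\le400}(t)\|_{L^2}\lesssim\mu(0)+\e^{1/2}\mu(t)+\e^2\int_0^t\mu$.
\end{lemma}

\begin{proof}
The form $N_2(f,g)$ is a sum of four multipliers acting on $f$ or $\bar f$ and on $g$ or $\bar g$. Let $\xi=\xi_1+\xi_2$. By \eqref{cubicN}, $g_1(\xi_1;\xi_2)=\xi\cdot\xi_2-|\xi||\xi_2|$, and so $|g_1|\lesssim\min(|\xi|,|\xi_1|)|\xi_2|$. The quadratic symbol of $N^\psi$ is $O(|\xi_1||\xi_2|)$. Hence the four symbols of $N_2$ are $O((|\xi||\xi_1||\xi_2|)^{1/2})$.

If $l_1\le l_2\le l_3$ are the sides of a triangle, then $\sqrt{l_3}\le\sqrt{l_2}+\frac12\sqrt{l_1}$, and therefore $|\pm\sqrt{l_1}\pm\sqrt{l_2}\pm\sqrt{l_3}|\ge\frac12\sqrt{l_1}$ for all signs. Dividing the four symbols by $i(\pm|\xi_1|^{1/2}\pm|\xi_2|^{1/2}-|\xi|^{1/2})$ thus gives a symmetric form $\cB$, with symbols $O(|\xi_1|+|\xi_2|)$, such that
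\[
\cP\cB(f,g)=N_2(f,g)+\cB(\cP f,g)+\cB(f,\cP g),\qquad \|\cB(f,g)\|_{L^2}\lesssim\|f\|_{\cA^1}\|g\|_{H^1}.
\]
By \eqref{req} and \eqref{u1}, we have in $L^2$
\[
\cP\bigl(r-\cB(2u_1+r,r)\bigr)=-2\cB(r,\cP u_1)-2\cB(u_1+r,\cP r)+O(\e^2\mu)=O(\e^2\mu).
\]
The correction is small, because $\|\cB(r,r)\|_{L^2}\lesssim\|r\|_{\cA^0}\|\nabla r\|_{L^2}\lesssim\e\mu$ and
\[
\|\cB(u_1,r)\|_{L^2}\lesssim\|u_1\|_{H^1}\|r_{\le\e}\|_{\cA^1}+\|u_1\|_{\cA^1}\|r_{>\e}\|_{H^1}\lesssim\e^{1/2}\mu .
\]
Apply the bounded multiplier $\Lambda\mathbf 1_{|D|\le400}$ and use that $e^{it\Lambda}$ is unitary.
\end{proof}

\subsection{The Good Unknown and the Energy Identity}

Let $\chi$ be smooth and radial, with $\chi=0$ for $|\xi|\le1$ and $\chi=1$ for $|\xi|\ge2$. For $K=50$ or $K=200$ put $p(\xi)=|\xi|^{s+1}\chi(\xi/K)$, write $p$ also for $p(D)$, and define
\[
\Phi=(\eta,w)=(ph,\ p\psi-B\,ph),\qquad
\cL\Phi=\bigl(\eta_t+\dv(V\eta)-Gw,\ \ D_tw+a\eta\bigr).
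\]

For an $n$-linear multiplier $\cM$ with symbol at most $1$, let
\[
\cR_\cM(f_1,\dots,f_n)=p\cM(f_1,\dots,f_n)-\sum_j\cM(f_1,\dots,pf_j,\dots,f_n).
\]
For the pointwise or scalar product we write $\cR(f,g)$. The symbol of $\cR_\cM$ contains the factor $p(\sum\xi_j)-\sum p(\xi_j)$. This factor is at most $Cn^{s+1}|\xi_{\max}|^s|\xi_{\rm sec}|$, and it vanishes unless $|\xi_{\max}|\ge K/n$. If every $f_j$ is a component of $\nabla h$, $\nabla\psi$ or $v$, Young's inequality and \eqref{high} give
\begin{equation}\label{defect}
\|\cR_\cM\|_{L^2}\lesssim\e^{n-1}\mu\quad(2\le n\le4),\qquad
\|\cR_\cM\|_{L^2}\le C^n\e^{n-1}\le C^n\e^{n-3}\mu\quad(n\ge5).
\end{equation}

\begin{lemma}\label{good}
We have $\|\Phi\|_{L^2\times H^{1/2}}\lesssim\mu$, and
\begin{align}
\cL\Phi&=\bigl(\cR_{G_1}(h,\psi),\ \tfrac12\cR(B,B)-\tfrac12\cR(V,V)\bigr)+O(\e^2\mu)=O(\e\mu)&&\text{in }L^2\times H^{1/2},\label{Leq}\\
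pv&=(\nabla w,|D|w)+O(\e\mu)&&\text{in }H^{-1/2}.\label{pv}
\end{align}
\end{lemma}

\begin{proof}
Apply $p$ to $h_t=G\psi$. By \eqref{shape},
\[
\eta_t=Gp\psi+dG[\eta]\psi+\sum_{n\ge1}\cR_{G_n}=Gw-\dv(V\eta)+\sum_{n\ge1}\cR_{G_n}.
\]
Now \eqref{g1} and \eqref{defect} give the first component of \eqref{Leq}. Applying $p$ to \eqref{Z} gives
\begin{equation}\label{pZ}
\begin{aligned}
D_t\eta&=pB-\nabla h\cdot pV-\cR(V,\nabla h),\\
D_tp\psi&=-\eta+v\cdot pv+\tfrac12\cR(v,v)-\nabla\psi\cdot pV-\cR(V,\nabla\psi).
\end{aligned}
\end{equation}
In $D_tw=D_tp\psi-BD_t\eta-(a-1)\eta$ the terms containing $pv$ cancel by \eqref{VB}. What remains is
\[
D_tw+a\eta=\tfrac12\cR(B,B)-\tfrac12\cR(V,V)-\bigl(\cR(V,B\nabla h)-B\,\cR(V,\nabla h)\bigr).
\]
The first two terms are $O(\e\mu)$ in $H^{1/2}$ by \eqref{high}. Let $\xi_1,\xi_2,\xi_3$ be the frequencies of $V,B,\nabla h$. The symbol of the bracket is the second difference
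\[
p(\xi_1+\xi_2+\xi_3)-p(\xi_1+\xi_3)-p(\xi_2+\xi_3)+p(\xi_3)=O(|\xi_1||\xi_2||\xi_{\max}|^{s-1}),
\]
which vanishes unless $|\xi_{\max}|>10$. So the bracket is $O(\e^2\mu)$ in $H^{1/2}$, and \eqref{Leq} is proved.

Next, \eqref{VB} gives $\nabla w=pV+\nabla h\,pB+\cR(B,\nabla h)-\eta\nabla B$. This proves the horizontal part of \eqref{pv}. Since $\eta$ and $w$ are $O(\mu)$ in $L^2$, it also gives the bound on $\Phi$. The vertical part of \eqref{pv} follows by comparing the first line of \eqref{pZ} with \eqref{Leq}.
\end{proof}

For complex valued pairs $\Phi_j=(\eta_j,w_j)$ define the symmetric bilinear form
\[
\cE(\Phi_1,\Phi_2)=\int a\eta_1\eta_2+w_1Gw_2\,dx .
\]
Integration by parts gives the energy identity
\begin{equation}\label{energy}
\frac d{dt}\cE(\Phi_1,\Phi_2)=\cE(\cL\Phi_1,\Phi_2)+\cE(\Phi_1,\cL\Phi_2)+\int(D_ta-a\dv V)\eta_1\eta_2+w_1\dot Gw_2\,dx,
\end{equation}
where $\dot G=\partial_tG+[V\cdot\nabla,G]+(\dv V)G$. By \eqref{lin}, $D_ta-a\dv V=O(\e^2)$ in $L^\infty$. Also $[V\cdot\nabla,G']=V\cdot[\nabla,G']-[G',V]\cdot\nabla$, so Lemma \ref{comm} and \eqref{lin} give
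\[
\dot G=G_1(|D|\psi)+[\nabla\psi\cdot\nabla,|D|]+(\Delta\psi)|D|+O(\e^2)\qquad\text{from }H^{1/2}\text{ to }H^{-1/2}.
\]
The main part is a bilinear multiplier. If $\theta$ is the frequency of $\psi$, its symbol is
\begin{equation}\label{gdot}
\dot g(\theta,\xi)=|\theta|\,g_1(\theta;\xi)+\theta\cdot\xi\,(|\xi+\theta|-|\xi|)-|\theta|^2|\xi|=O(|\theta|^2|\xi|).
\end{equation}
In particular $\dot G=O(\e)$ from $H^{1/2}$ to $H^{-1/2}$.

Lemma \ref{comm} also shows that
\begin{equation}\label{qL}
\|[q(D),\cL]\|_{L^2\times H^{1/2}\to L^2\times H^{1/2}}\lesssim\e\qquad\text{for }q\in\cS .
\end{equation}
The mollifiers $1-\chi(D/n)$ are bounded in $\cS$, so their commutators with $\cL$ tend to zero strongly. This justifies \eqref{energy}, and the similar identities below, whenever $\Phi_j$ and $\cL\Phi_j$ are bounded in $L^2\times H^{1/2}$.

\subsection{The Normal Form Calculation}

From now on $\Phi=(\eta,w)$ is the good unknown with $K=200$, and $\Phi_1=(\eta_1,w_1)$ is either of the two good unknowns. Given $\theta\in\R^2$, put
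\[
\ell_0=|\theta|,\qquad \ell_1=|\xi|,\qquad \ell_2=|\xi+\theta|,\qquad
I_{w\eta}[q]=\int e^{i\theta\cdot x}\,(q(D)w_1)\,\eta\,dx .
\]
Define $I_{\eta\eta}$, $I_{\eta w}$ and $I_{ww}$ likewise, with the first index referring to $\Phi_1$ and the second to $\Phi$. A \emph{density} $\cC_\theta(t)$ is a finite sum of terms $I_{\eta\eta}[q]$, $I_{w\eta}[q]$ and $I_{ww}[\ell_2q]$. The symbols $q=q_\theta(\xi)$ are required to vanish unless $\ell_1,\ell_2\ge1$, and to be bounded in $\cS$ for $\theta$ in compact subsets of $\R^2\setminus\{0\}$.

\begin{lemma}\label{cubic}
There is a density with $|\cC_\theta|\lesssim|\theta|\langle\theta\rangle^3\mu^2$ such that
\[
\frac d{dt}\cE(\Phi,\Phi)=\Re\int\hat u(\theta)\,\cC_\theta\,d\theta+O(\e^2\mu^2).
\]
\end{lemma}

\begin{proof}
Insert \eqref{Leq} into \eqref{energy}. In $\cE(\cL\Phi,\Phi)$ we may replace $a$ by $1$ and $G$ by $|D|$. In the bilinear terms of \eqref{Leq}, call the smaller frequency $\theta$ and the larger one $\xi$, and put
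\[
\rho=\mathbf 1_{|\theta|<|\xi|}\,|\xi|^{-s-1}\bigl(p(\xi+\theta)-p(\xi)-p(\theta)\bigr)=O(|\theta|/|\xi|).
\]
On the support of $\rho$ we have $|\xi|\ge100$, where $|\xi|^{s+1}$ equals the symbol $p_1$ with $K=50$. We express the factor with frequency $\xi$ through the corresponding $\Phi_1$, using $p_1h=\eta_1$, the relation $p_1\psi=w_1+O(\e\mu)$ in $L^2$, and \eqref{pv}. For the other factor we use \eqref{lin}. Up to $O(\e^2\mu^2)$, the derivative of the energy is then
\[
\int 2\hat h(\theta)I_{w\eta}[\rho g_1(\theta;\xi)]
+\hat\psi(\theta)\Bigl(2I_{\eta\eta}[\rho g_1(\xi;\theta)]+2I_{ww}[\ell_2\rho\,(|\theta||\xi|+\theta\cdot\xi)]+I_{ww}[\dot g]\Bigr)d\theta,
\]
where $\Phi_1=\Phi$ in the last term. Since $\eta_{\le1}=0$ and $w_{\le1}=-(B\eta)_{\le1}=O(\e\mu)$, we may restrict the symbols to $\ell_1,\ell_2\ge1$.

The four resulting symbols $q$, the last being $\dot g/\ell_2$, are $O(|\theta|^2\langle\theta\rangle)$. For large $|\xi|$ they are smooth functions of $\xi/|\xi|$ and $1/|\xi|$, up to $1/|\xi|=0$. So they are bounded in $\cS$ for bounded $\theta$. They are real and even in $(\theta,\xi)$, so the forms are real on real functions. We may therefore replace $\hat h$ by $\hat u$ and $\hat\psi$ by $i|\theta|^{-1/2}\hat u$, and take the real part. The bound on $\cC_\theta$ follows from $\|\Phi\|_{L^2\times H^{1/2}}+\|\Phi_1\|_{L^2\times H^{1/2}}\lesssim\mu$.
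\end{proof}

The coefficient $\hat u(\theta)$ oscillates in time with frequency $|\theta|^{1/2}$. The next lemma says that no density resonates with it.

\begin{lemma}\label{avg}
Let $\cC_\theta$ be a density and let $\Theta\subset\R^2\setminus\{0\}$ be compact. For $\theta\in\Theta$ there are functions $\mathcal D_\theta(t)$ with
\[
|\mathcal D_\theta|\le C_\Theta\,\mu^2,\qquad \bigl|\cC_\theta-(\partial_t+i|\theta|^{1/2})\mathcal D_\theta\bigr|\le C_\Theta\,\e\mu^2 .
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $\Theta$. Let $\Omega=|\theta|^{1/2}$ and $d=\ell_2-\ell_1\in\cS$. For any $q\in\cS$ put $\Phi_0=(\eta_0,w_0)=e^{i\theta\cdot x}q(D)\Phi_1$. By \eqref{Leq}, \eqref{qL} and Lemma \ref{comm},
\[
\cL\Phi_0=\bigl(-e^{i\theta\cdot x}(dq)(D)w_1,\ 0\bigr)+O(\e\mu),\qquad \cL\Phi=O(\e\mu)\qquad\text{in }L^2\times H^{1/2}.
\]
Write $f\equiv g$ if $f-g=(\partial_t+i\Omega)\mathcal D+O(\e\mu^2)$ with $\mathcal D=O(\mu^2)$. We take for $\mathcal D$, in turn, the four quantities $\int w_0w$, $\int\eta_0w$, $\int w_0\eta$ and $\cE(\Phi_0,\Phi)$. In the derivative of the first, the transport terms combine to $\int(\dv V)w_0w=O(\e\mu^2)$. In the second and third they cancel. For the fourth we use \eqref{energy}. After differentiating we replace $a$ by $1$ and $G$ by $|D|$, and obtain
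\begin{align}
i\Omega\,I_{ww}[q]&\equiv I_{\eta w}[q]+I_{w\eta}[q],\label{r1}\\
i\Omega\,I_{\eta w}[q]&\equiv I_{\eta\eta}[q]-I_{ww}[\ell_1q],\label{r2}\\
i\Omega\,I_{w\eta}[q]&\equiv I_{\eta\eta}[q]-I_{ww}[\ell_2q],\label{r3}\\
i\Omega\,\bigl(I_{\eta\eta}[q]+I_{ww}[\ell_2q]\bigr)&\equiv I_{w\eta}[dq].\label{r4}
\end{align}
Since $\Omega^2=\ell_0$, the relations \eqref{r1}--\eqref{r3} give
\begin{equation}\label{r5}
2i\Omega\,I_{w\eta}[q]\equiv-I_{ww}[(\ell_0+d)q],\qquad 2I_{\eta\eta}[q]\equiv I_{ww}[(2\ell_2-\ell_0-d)q].
\end{equation}
Substituting these into \eqref{r4}, we find that $I_{ww}[\mathfrak Dq]\equiv0$ for all $q\in\cS$, where
\[
\mathfrak D=4\ell_0\ell_2-(\ell_0+d)^2=\ell_0(\ell_1+\ell_2-\ell_0)+\ell_1(\ell_0+\ell_2-\ell_1)+\ell_2(\ell_0+\ell_1-\ell_2).
\]
The three brackets are nonnegative by the triangle inequality, so $\mathfrak D\ge\min_j\ell_j\cdot(\ell_0+\ell_1+\ell_2)$. Hence if $q\in\cS$ is supported in $\ell_1,\ell_2\ge1$, then $q/\mathfrak D$ and $\ell_2q/\mathfrak D$ belong to $\cS$, uniformly for $\theta\in\Theta$. It follows that $I_{ww}[q]\equiv I_{ww}[\ell_2q]\equiv0$ for every such $q$. By \eqref{r5}, also $I_{w\eta}[q]\equiv I_{\eta\eta}[q]\equiv0$.
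\end{proof}

\subsection{The A Priori Bound}

\begin{proof}[Proof of Proposition \ref{apriori}]
In Lemma \ref{cubic} split $u=u_1+r_L+u_*$, where $r_L$ is the part of $r$ with frequencies $1/L\le|\theta|\le L$. By \eqref{u1} and the a priori assumption,
\[
\int|\hat u_*|\,|\theta|\langle\theta\rangle^3\,d\theta\lesssim\e^2+\mu/L\lesssim\e^2,
\]
so $u_*$ contributes $O(\e^2\mu^2)$. For $f=u_1$ or $f=r_L$, let $\Theta$ be the annulus that contains the spectrum. Lemma \ref{avg} gives
\[
\hat f\,\cC_\theta=\partial_t(\hat f\,\mathcal D_\theta)-\widehat{\cP f}\,\mathcal D_\theta+O(C_\Theta\,\e\mu^2|\hat f|).
\]
For $u_1$ the annulus is fixed, $\|u_1\|_{\cA^0}\lesssim\e$ and $\|\cP u_1\|_{\cA^0}\lesssim\e^2$. For $r_L$ the constant $C_\Theta$ depends on $L$, but $\|r\|_{\cA^0}\lesssim L\e^2$, and $\|\cP r\|_{\cA^0}\lesssim L\e^3$ by \eqref{req}. The extra power of $\e$ absorbs this dependence once $\e$ is small in terms of $L$. Integrating in $\theta$ and in time, we get
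\[
|\cE(\Phi,\Phi)(t)|\lesssim\mu(0)^2+\e\mu(t)^2+\e^2\int_0^t\mu^2 .
\]

Now $\cE(\Phi,\Phi)=\|\eta\|_{L^2}^2+\|\Lambda w\|_{L^2}^2+O(\e\mu^2)$. By \eqref{pv}, the frequencies above $400$ contribute at most $C(\|\eta\|_{L^2}+\|\Lambda w\|_{L^2}+\e\mu+\e^2)$ to $\mu$. By \eqref{lip}, the remaining frequencies contribute at most $C(\|\Lambda r_{\le400}\|_{L^2}+\e\mu)$. Combining this with Lemma \ref{low}, the Cauchy--Schwarz inequality and $\mu(0)\ge\e^2$, we obtain
\[
\mu(t)^2\lesssim\mu(0)^2+\e\mu(t)^2+\e^2\int_0^t\mu^2 .
\]
Absorb the middle term and apply Gronwall's inequality.
\end{proof}

\begin{remark}
Had we estimated the contribution of $r$ directly, we would have obtained $\mu'\lesssim\mu^2$, which controls $\mu$ only up to a slow time that shrinks as $\mu(0)/\e^2$ grows. Applying Lemma \ref{avg} to $r_L$, and including $\cB(r,r)$ in Lemma \ref{low}, is what allows arbitrary $M$ and $\sT$.
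\end{remark}

\section{Justification of HNLS in Eulerian and Transformed Coordinates}

\subsection{Long-Time Existence}

We use Wu's local theory (\cite{Wu99} and \cite[Theorem 4.3]{Wu11}), in the form quoted in \cite[\S5.2]{To}.

\begin{theorem}[Wu]\label{lwp}
Let $s\ge5$ be an integer. For compatible data such that $\Xi(0)$ is bi-Lipschitz onto its image and $|\mathbf n|^{-1}$ is bounded, \eqref{WW} has a unique solution with the same two properties and with
\[
(\Xi-P,\Xi_t,\Xi_{tt})\in C([0,t^*),\cX^{s+1}\times H^{s+1/2}\times H^s).
\]
If the maximal time $t^*$ is finite, then one of the following is unbounded on $[0,t^*)$: the bi-Lipschitz constant of $\Xi$, the supremum of $|\mathbf n|^{-1}$, or the norm of $(\Xi_t,\Xi_{tt})$ in $W^{\lfloor s/2\rfloor+3,\infty}$.
\end{theorem}

\begin{proposition}\label{long}
Let $s\ge9$ be any integer and let $M_1\ge1$. Consider compatible data with $\|\nabla(\Xi(0)-P)\|_{L^\infty}\le\frac13$ and $\mu(0)\le M_1\e^2$. For small $\e$ the solution exists on $[0,\sT\e^{-2}]$, the map $\Xi'$ is a diffeomorphism, and $\mu\le C_*M_1\e^2$.
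\end{proposition}

\begin{proof}
Take $L=2C_*M_1$. As long as $\Xi'$ is bi-Lipschitz, the pair $(h,v)=(\Xi_3,\Xi_t)\circ(\Xi')^{-1}$ is continuous in $\cX^{s+1}\times H^{s+1/2}$ and solves \eqref{Z}. As long as moreover $\mu\le L\e^2$, Proposition \ref{apriori} gives $\mu\le\frac12L\e^2$. On such an interval $v$ is bounded in $H^{s+1/2}$, and $D_tv$ is bounded in $H^s$ by Lemma \ref{acc}. Since $\Xi'_t=V\circ\Xi'$, the map $\Xi'$ stays bi-Lipschitz, with bounded derivatives of orders $1$ to $s-2$. (These bounds may depend on $\e$.) Hence $\Xi_t=v\circ\Xi'$ and $\Xi_{tt}=(D_tv)\circ\Xi'$ stay bounded in $W^{s-2,\infty}$. As $s-2\ge\lfloor s/2\rfloor+3$, Theorem \ref{lwp} and a continuity argument finish the proof.
\end{proof}

\subsection{Construction of the Wave Packet Solution}

For a solution with elevation $h$, put $\tau=(\mathrm{id}-W(he_3))^{-1}$. Since $W$ does not depend on the parametrization,
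\begin{equation}\label{tau}
\kappa=\tau^{-1}\circ\Xi',\qquad \zeta'=\tau,\qquad \zeta-P=(W(he_3),h)\circ\tau .
\end{equation}

Take the surface $h^\e(0)$, the velocity $v^\e(0)$ and the acceleration given by \eqref{a}, and compose them with the corresponding $\tau$. These are smooth compatible data with $\kappa(0)=\mathrm{id}$. They are determined by $A_0$, and $\mu(0)=\e^2$ at every level of regularity. Proposition \ref{long}, with $s+9$ in place of $s$, gives a solution on $[0,\sT\e^{-2}]$. We mark all its quantities with a tilde.

\begin{proposition}\label{ref}
The function $\tilde\zeta$ has the properties stated in Theorem \ref{main}(a). Moreover $\tilde\zeta-P$ and $\tilde\zeta_t$ are $O(\e)$ in $W^{s+3,\infty}$, and $\tilde b=O(\e^2)$ in $W^{s+1,\infty}$.
\end{proposition}

\begin{proof}
We know that $\tilde h-h^\e=O(\e^2)$ in $\cX^{s+10}$ and $\nabla(\tilde\psi-\psi^\e)=O(\e^2)$ in $H^{s+9}$. Using \eqref{ZN}, its time derivative and Proposition \ref{app}, we get $\tri{\tilde h-h^\e}_{s+8}\lesssim\e^2$. Let $y=(W(\tilde he_3),\tilde h)$. Since $W_2$ vanishes on graphs, \eqref{Wn} gives
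\begin{equation}\label{y}
\tri{y-(Rh^\e,h^\e)}_{s+8}\lesssim\e^2 .
\end{equation}
In particular $\tri y_{s+8}\lesssim1$, and $y,y_t,y_{tt}$ are $O(\e)$ in $\cA^{s+6}$. So $\tilde\tau$ and $\tilde\kappa$ are diffeomorphisms, and $\tilde\zeta$ solves the transformed system. Since $\tilde h(0)\in L^2$ and $\tilde h_t$ is continuous in $L^2$, Lemma \ref{W} and \eqref{tau} show that $\tilde\lambda=\tilde\zeta-P$ is continuous in $H^{s+9}$.

By \eqref{tau}, $\tilde\lambda=y\circ(\mathrm{id}+\tilde\lambda')$. Implicit differentiation shows that $\tilde\lambda,\tilde\lambda_t,\tilde\lambda_{tt}$ are $O(\e)$ in $W^{s+4,\infty}$. With $\tau_c=\mathrm{id}+c\tilde\lambda'$, Taylor's formula gives
\[
\tilde\lambda-y-y'\cdot\nabla y=\int_0^1\Bigl[\bigl(\tilde\lambda'\cdot(\nabla y')\circ\tau_c\bigr)\cdot\nabla y+(1-c)\bigl((\nabla^2y)\circ\tau_c\bigr)(\tilde\lambda',\tilde\lambda')\Bigr]dc .
\]
Each term has three factors. We place one derivative of $y$ in a Sobolev space and the other two factors in $W^{s+2,\infty}$, and find that the right side is $O(\e^2)$ in $\tri\cdot_{s+2}$.

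The symbol of $R$ at $ne_1+\e\vartheta$, $n>0$, is $i(1,\e\vartheta_2/n)+O(\e^2|\vartheta|^2)$. Let $Z=Ae^{i\phi}$. By \eqref{y} and \eqref{h2}, up to $O(\e^2)$ in $\tri\cdot_{s+2}$,
\begin{align*}
y&=\e(\Re Z_\e,0,\Im Z_\e)+\e^2\bigl(\tfrac12\Im(Z^2),\ \Im(A_Ye^{i\phi}),\ -\tfrac12\Re(Z^2)\bigr),\\
y'\cdot\nabla y&=\e^2\,\Re Z\,(-\Im Z,0,\Re Z)=\e^2\bigl(-\tfrac12\Im(Z^2),\ 0,\ \tfrac12\Re(Z^2)+\tfrac12|A|^2\bigr).
\end{align*}
Here the terms of \eqref{ansatz} with $j\ge3$ and the effect of the truncation are part of the error. The sum of the two lines is $\zeta^\e-P$.

Finally, $\tilde b\circ\tilde\tau^{-1}=\tilde V-y'_t-\tilde V\cdot\nabla y'$. Up to $O(\e^2)$ in $\cA^{s+1}$ we have $y'_t=R\tilde h_t=R|D|\tilde\psi=\tilde V$. This gives the bound on $\tilde b$.
\end{proof}

\subsection{Comparison of the Two Coordinate Systems}

Suppose that $\gamma-\mathrm{id}$ and $\tilde\gamma-\mathrm{id}$ are bounded in $\cX^{s+1}$ and have gradients at most $\frac13$, that $\|\gamma-\tilde\gamma\|_{\cX^{s+1}}\lesssim\e^2$, and that $\|\nabla\tilde f\|_{H^{s+1}}\lesssim1$. Then in each of the spaces $\cX^{s+1}$, $H^{s+1/2}$ and $H^s$,
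\begin{equation}\label{compose}
\e^2+\|f\circ\gamma-\tilde f\circ\tilde\gamma\|\sim\e^2+\|f-\tilde f\| .
\end{equation}
Indeed, composition with $\gamma^{\pm1}$ is bounded on these spaces, by the chain rule and interpolation. Moreover $\tilde f\circ\gamma-\tilde f\circ\tilde\gamma=(\gamma-\tilde\gamma)\cdot\int_0^1\nabla\tilde f\circ(c\gamma+(1-c)\tilde\gamma)\,dc$ is $O(\e^2)$ in $H^{s+1}$.

\begin{lemma}\label{dict}
Consider a solution in the class of Theorem \ref{lwp} at a fixed time, and put $\varrho=\zeta-\tilde\zeta$. If one of $h-\tilde h$ and $\varrho$ is $O(\e^2)$ in $\cX^{s+1}$, then so is the other. In that case the following hold, with $\nu_\sigma=\e^2+\|v-\tilde v\|_{H^\sigma}$.
\begin{itemize}
\item[(a)] For $\sigma=s$ and $\sigma=s+\frac12$, we have $\|b-\tilde b\|_{H^\sigma}\lesssim\nu_\sigma$ and $\nu_\sigma\sim\e^2+\|D_t\varrho\|_{H^\sigma}$.
\item[(b)] If $\nu_s\lesssim\e^2$, then $\|D_tb-\tilde D_t\tilde b\|_{H^s}+\|D_t^2\varrho\|_{H^s}\lesssim\e^2$.
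\item[(c)] If $\|\varrho_t\|_{H^{s+1/2}}+\|\varrho_{tt}\|_{H^s}\lesssim\e^2$, then $\nu_{s+1/2}\lesssim\e^2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\varrho=O(\e^2)$, apply \eqref{compose} with $\gamma=\tau=\zeta'$ and $f=h$. If $h-\tilde h=O(\e^2)$, then $W(he_3)-W(\tilde he_3)=O(\e^2)$ in $\cX^{s+1}$ by Lemma \ref{W}, and we apply \eqref{compose} with $\gamma=\tau^{-1}$ and $f=\zeta-P$. In both cases \eqref{compose} is now available for $\tau$ and $\tilde\tau$.

Relabel the particles so that $\Xi$ is the graph parametrization at the given time, and differentiate $\kappa=\Xi'-W$. With the derivatives of $W$ taken at $he_3$, this gives
\begin{equation}\label{b}
b=\bigl(V-dW[v]\bigr)\circ\tau,\qquad D_tb=\bigl(D_tV-dW[D_tv]-d^2W[v,v]\bigr)\circ\tau .
\end{equation}

(a) The bound on $b-\tilde b$ follows from \eqref{b}, Lemma \ref{W} and \eqref{compose}. Next,
\[
D_t\varrho=(v\circ\tau-\tilde v\circ\tilde\tau)-(b-\tilde b)\cdot\nabla\tilde\zeta,
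\]
so $\|D_t\varrho\|_{H^\sigma}\lesssim\nu_\sigma$. Since $\nabla\tilde\zeta_3=O(\e)$, the vertical component of this identity gives
\[
\|B-\tilde B\|_{H^\sigma}\lesssim\e^2+\|D_t\varrho\|_{H^\sigma}+\e\nu_\sigma .
\]
It remains to recover $V$ from $B$. By \eqref{VB} and $\nabla\psi=R|D|\psi$, we have $V=RB$ plus tame terms that are linear in $v$ and contain a factor $\nabla h$. By a Neumann series, $V$ is a tame function of $(\nabla h,B)$, linear in $B$. By \eqref{divV} and $\curl V=\nabla h\wedge\nabla B$, also $\nabla V$ is a tame function of $(\nabla h,\nabla B)$, linear in $\nabla B$. Lemma \ref{multi}, used in $H^s$ for $V$ and in $H^{\sigma-1}$ for $\nabla V$, gives $\nu_\sigma\lesssim\e^2+\|B-\tilde B\|_{H^\sigma}$. This proves (a).

(b) By Lemma \ref{acc} and \eqref{lip}, $\|D_tv-\tilde D_t\tilde v\|_{H^s}\lesssim\e^2$. By \eqref{b} and \eqref{compose}, the same bound holds for $D_tb-\tilde D_t\tilde b$ and for $D_t^2\zeta-\tilde D_t^2\tilde\zeta$. It then holds for $(D_t^2-\tilde D_t^2)\tilde\zeta$ as well, because
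\begin{equation}\label{Dt2}
D_t^2=\partial_t^2+2b\cdot\nabla\partial_t+\textstyle\sum_{i,j}b_ib_j\partial_i\partial_j+(D_tb)\cdot\nabla .
\end{equation}

(c) By (a), $\|b\|_{H^\sigma}\lesssim1+\nu_\sigma$ and $\nu_s\lesssim\e^2(1+\nu_s)$. Thus $\nu_s\lesssim\e^2$, and (b) applies. Let $f$ be a space derivative of $\varrho$ of order $s$, and put $\partial_b=b\cdot\nabla$. Then $\|f\|_{H^1}+\|f_t\|_{H^{1/2}}\lesssim\e^2$. The same derivative of $D_t\varrho$ equals $f_t+\partial_bf$ up to $O(\e^2(1+\nu_{s+1/2}))$ in $H^{1/2}$. In particular $\partial_bf\in H^{1/2}$. By (b), \eqref{Dt2} and Leibniz' rule,
\[
\|\partial_b(\partial_bf+2f_t)\|_{L^2}\lesssim\e^2 .
\]
Pair this expression with $|D|f$ and integrate by parts, which Friedrichs' lemma permits. Since $[\partial_b,|D|]$ is bounded from $H^1$ to $L^2$, we get $\|\Lambda\partial_bf\|_{L^2}^2\lesssim\e^4+\e^2\|\Lambda\partial_bf\|_{L^2}$. So $\|\partial_bf\|_{H^{1/2}}\lesssim\e^2$. Now (a) gives $\nu_{s+1/2}\lesssim\e^2(1+\nu_{s+1/2})$, and (c) follows.
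\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{euler}]
The pair $(\tilde h,\tilde v)$ stays within $O(\e^2)$ of $(h^\e,v^\e)$. So the hypothesis gives $\mu(0)\lesssim\e^2$, and Proposition \ref{long} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statements about \eqref{HNLS} were proved in \S3.1, and (a) is Proposition \ref{ref}. For (b), take the data from which $\tilde\zeta$ was constructed.

Now assume \eqref{data}. At $t=0$ we have $\Xi=\zeta$, so $\nabla(\Xi(0)-P)=O(\e)$ in $L^\infty$. Lemma \ref{dict} gives $\mu(0)\lesssim\e^2$, by part (a) if $\mathfrak d=D_t$ and by part (c) if $\mathfrak d=\partial_t$. By Proposition \ref{long} the solution exists on $[0,\sT\e^{-2}]$ in the stated class, and $\mu\lesssim\e^2$ there. Applying Lemma \ref{dict} at each time, we obtain
\begin{equation}\label{final}
\|\varrho\|_{\cX^{s+1}}+\|D_t\varrho\|_{H^{s+1/2}}+\|D_t^2\varrho\|_{H^s}+\|b-\tilde b\|_{H^{s+1/2}}\lesssim\e^2 .
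\end{equation}

The last two differences in \eqref{error} are $(D_t\varrho)\circ\kappa$ and $(D_t^2\varrho)\circ\kappa$. For any $f$, the function $f\circ\kappa(t)$ is the value at time $0$ of the solution of $F_t+b\cdot\nabla F=0$ with $F(t)=f$. By Proposition \ref{ref} and \eqref{final}, $b=O(\e^2)$ in $W^{s+1,\infty}+H^{s+1/2}$. The usual energy estimate for the transport equation gives
\[
\|f\circ\kappa(t)\|_{H^\sigma}\le e^{C\e^2t}\|f\|_{H^\sigma}\le e^{C\sT}\|f\|_{H^\sigma},\qquad \sigma=s,\ s+\tfrac12 .
\]
Together with \eqref{final}, this proves \eqref{error}.

Finally, let $f=\tilde\zeta-\zeta^\e$, so that $\tri f_{s+2}\lesssim\e^2$. If \eqref{data} holds for $\zeta^\e$ with $\mathfrak d=\partial_t$, it holds for $\tilde\zeta$ with a larger $M$. If it holds with $\mathfrak d=D_t$, the additional term $\|D_tf\|_{H^{s+1/2}}\lesssim\e^2(1+\nu_{s+1/2})$ is absorbed in Lemma \ref{dict}(a). In both cases $\mu(0)\lesssim\e^2$, and \eqref{final} follows as before. Then $b$ is bounded in $H^{s+1/2}$ and $D_tb$ is bounded in $H^s$. By \eqref{Dt2}, the first three bounds in \eqref{final} also hold for $f$, so \eqref{error} holds for $\zeta^\e$.
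\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} T.~Alazard and J.-M.~Delort, \emph{Sobolev estimates for two dimensional gravity water waves}, Ast\'erisque 374 (2015).

\bibitem{Al} S.~Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations 14 (1989), 173--230.

\bibitem{CSS} W.~Craig, U.~Schanz and C.~Sulem, \emph{The modulational regime of three-dimensional water waves and the Davey--Stewartson system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 615--667.

\bibitem{CS} W.~Craig and C.~Sulem, \emph{Numerical simulation of gravity waves}, J. Comput. Phys. 108 (1993), 73--83.

\bibitem{DSW} W.-P.~D\"ull, G.~Schneider and C.~E.~Wayne, \emph{Justification of the nonlinear Schr\"odinger equation for the evolution of gravity driven 2D surface water waves in a canal of finite depth}, Arch. Ration. Mech. Anal. 220 (2016), 543--602.

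\bibitem{GMS} P.~Germain, N.~Masmoudi and J.~Shatah, \emph{Global solutions for the gravity water waves equation in dimension 3}, Ann. of Math. 175 (2012), 691--754.

\bibitem{HITW} J.~K.~Hunter, M.~Ifrim, D.~Tataru and T.~K.~Wong, \emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. 143 (2015), 3407--3412.

\bibitem{IPT} M.~Ifrim, B.~Pineau and D.~Tataru, \emph{Rough global solutions for 3D gravity waves with nonlocalized data}, arXiv:2611.36584.

\bibitem{IT} M.~Ifrim and D.~Tataru, \emph{The NLS approximation for two dimensional deep gravity waves}, Sci. China Math. 62 (2019), 1101--1120; arXiv:1809.05060.

\bibitem{La} D.~Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. 18 (2005), 605--654.

\bibitem{NR} D.~P.~Nicholls and F.~Reitich, \emph{A new approach to analyticity of Dirichlet--Neumann operators}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 1411--1433.

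\bibitem{Sh} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{To} N.~Totz, \emph{A justification of the modulation approximation to the 3D full water wave problem}, Comm. Math. Phys. 335 (2015), 369--443. Numbering refers to arXiv:1309.5995.

\bibitem{TW} N.~Totz and S.~Wu, \emph{A rigorous justification of the modulation approximation to the 2D full water wave problem}, Comm. Math. Phys. 310 (2012), 817--883.

\bibitem{Wu99} S.~Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 3-D}, J. Amer. Math. Soc. 12 (1999), 445--495.

\bibitem{Wu11} S.~Wu, \emph{Global wellposedness of the 3-D full water wave problem}, Invent. Math. 184 (2011), 125--220.

\bibitem{Za} V.~E.~Zakharov, \emph{Stability of periodic waves of finite amplitude on the surface of a deep fluid}, J. Appl. Mech. Tech. Phys. 9 (1968), 190--194.

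\bibitem{Zh} F.~Zheng, \emph{Long-term regularity of 3D gravity water waves}, Comm. Pure Appl. Math. 75 (2022), 1074--1180; arXiv:1910.01912.

\end{thebibliography}

\end{document}
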